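\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\mathsf p}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the stability criterion for periodic waves\\
of the Korteweg-de Vries/Kuramoto-Sivashinsky equation\\
with small dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf 2020 MR Subject Classification}: 35B35, 35B10, 35Q53.
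\end{center}

\begin{abstract}
Johnson, Noble, Rodrigues and Zumbrun proved that, for small $\delta>0$, the stability of the periodic waves of
$\partial_t u+u\partial_x u+\partial_x^3u+\delta(\partial_x^2u+\partial_x^4u)=0$
is decided by the sign of an index introduced by Bar and Nepomnyashchy. We give a short proof of their theorem. Away from the origin of the spectral plane, it rests on two exact energy identities. Near the origin, symmetry puts the characteristic polynomial of the three critical eigenvalues into a form that shows stability for all ratios of Floquet exponent to $\delta$ at once. We use no Evans function, no expansion of the profile and no asymptotic ODE theory. We also verify, for every cnoidal wave, the nondegeneracy conditions assumed in the original proof, and we express the index as the maximum of an explicit rational function.
\end{abstract}

\tableofcontents

\section{Introduction}

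This paper concerns the periodic traveling waves of the Korteweg-de Vries/Kuramoto-Sivashinsky equation
\begin{equation}\label{kdvks}
\partial_t u+u\partial_x u+\partial_x^3u+\delta\big(\partial_x^2u+\partial_x^4u\big)=0,\qquad x\in\R,\ t>0,
\end{equation}
for small $\delta>0$, a model of a thin film on an incline just past the onset of instability. At $\delta=0$ we recover the Korteweg-de Vries (KdV) equation. Its periodic waves, the cnoidal waves, have purely imaginary spectrum \cite{KSF,BD}. The question is to which side of the imaginary axis this spectrum moves when $\delta$ becomes positive.

By Galilean invariance we may take the speed to be zero. A \emph{wave} is then a nonconstant real $X$-periodic solution of
\begin{equation}\label{profile}
UU'+U'''+\delta(U''+U'''')=0 .
\end{equation}
We view $X$-periodic functions as functions of $y=x/X\in\T=\R/\mathbb Z$, keeping primes for $d/dx$. We write $\la f,g\ra=\int_0^1f\bar g\,dy$, and $\|\cdot\|$ for the associated norm. The $L^2(\R)$ spectrum of the linearization $L$ of \eqref{kdvks} about $U$ is the union, over Floquet exponents $\xi\in[-\pi,\pi]$, of the discrete spectra of the Bloch operators
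\begin{equation}\label{bloch}
L_\xi=DB,\qquad D=X^{-1}(\partial_y+i\xi),\qquad B=\cH-\delta(D+D^3),\qquad \cH=-D^2-U,
\end{equation}
acting on $L^2(\T)$. For real $\xi$, $D$ is skew-adjoint and $\cH$ is self-adjoint. As in \cite{BJNRZ,JNRZ}, spectral stability means the following five conditions.

\begin{itemize}
\item (H1) Let $u$ solve $\delta(u'''+u')+u''+\frac12u^2-cu=q$ with $(u,u',u'')(0)=b$. The map $\Phi(X,b,c,q)=(u,u',u'')(X)-b$ has rank three at the point corresponding to $U$.
\item (D1) Every nonzero point of the spectrum of $L$ has negative real part.
\item (D2) For some $\theta>0$ and all $\xi$, the eigenvalues of $L_\xi$ satisfy $\Re\lambda\le-\theta\xi^2$.
\item (D3) The eigenvalue $0$ of $L_0$ has algebraic multiplicity two.
\item (H2) The two eigenvalues of $L_\xi$ that vanish at $\xi=0$ expand as $i\beta_j\xi+o(\xi)$ with $\beta_1\ne\beta_2$.
\end{itemize}

These conditions imply linear and nonlinear stability \cite{BJNRZ}: a solution that starts close to $U$ in $L^1\cap H^s(\R)$, with $s$ large enough, converges to $U$ in $L^p(\R)$, $2\le p\le\infty$, after a modulation of its phase. Conversely, spectrum in $\Re\lambda>0$ implies linear instability, and nonlinear instability in $H^1(\R)$ by the principle of linearized instability for semilinear parabolic equations \cite[\S5.1]{He}. The problem is therefore a spectral one.

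A band of stable periods for small $\delta$ was observed numerically in \cite{CDK}. Bar and Nepomnyashchy \cite{BN} then expanded the eigenvalues formally as $\lambda_0+\delta\lambda_1+O(\delta^2)$. To state their formula, let $U_0$ be a cnoidal wave of minimal period $X_0$, with Bloch operators $\cL_\xi=D\cH$. If $\cL_\xi v=\lambda_0v$ with $v\ne0$ and $\lambda_0\ne0$, put $w=\cH v/\lambda_0$, so that $Dw=v$. Their value of $\Re\lambda_1$, and the resulting index, are
\begin{equation}\label{index}
\Lambda(\xi,\lambda_0)=-\frac{\la Dv+D^3v,v\ra}{\la w,v\ra},
\qquad
\Ind=\sup\big\{\Lambda(\xi,\lambda_0):\ |\xi|\le\pi,\ 0\ne\lambda_0\in\sigma(\cL_\xi)\big\}.
\end{equation}
Proposition \ref{p:kdv} below shows that these are well defined.

The formal expansion is not uniform as $\lambda_0\to\infty$ or as $(\xi,\lambda_0)\to(0,0)$. Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} proved that the sign of $\Ind$ nevertheless decides stability. They control large eigenvalues by successive approximate diagonalizations of the spectral ODE, and bounded ones by an expansion of the Evans function. Near the origin they treat separately the sectors $\delta\ll|\xi|$, $\delta\sim|\xi|$ and $\delta\gg|\xi|$, guided by the relaxation system of Noble and Rodrigues \cite{NR}. They assume, on numerical evidence, that the KdV spectrum is nondegenerate. Barker \cite{B} checked this assumption and the sign of $\Ind$ by interval arithmetic on a range of periods. He located the ends of the stable band in $[8.43,8.45]$ and $[26.0573,26.0575]$. The proof in \cite{JNRZ} is the only one we know of for the criterion itself.

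Our proof has three steps. First, testing the eigenvalue equation against $\cH v$ bounds every eigenvalue with $\Re\lambda\ge-\delta$. Second, the quotient in \eqref{index}, evaluated on an eigenfunction of $L_\xi$, equals $\Re\lambda/\delta$ \emph{exactly}. Compactness then settles everything away from the origin. Third, the three small eigenvalues satisfy an exact equation
\[
1=\delta\sum_{j=1}^3\frac{A_j}{\lambda-i\alpha_j\xi}
\]
with \emph{real} $\alpha_j$ and $A_j$. If $\Ind<0$ then the $A_j$ are negative, and taking real parts gives $\Re\lambda<0$. The result is as follows.

\begin{theorem}\label{main}
Let $U_0$ be a cnoidal wave of minimal period $X_0$ with $\Ind\neq0$. There are $\varepsilon,\theta>0$ such that the following holds for every $X$-periodic wave $U$ with
\[
0<\delta<\varepsilon,\qquad |X-X_0|+\|U-U_0\|_{C^2(\T)}<\varepsilon .
\]
\begin{itemize}
\item[(i)] If $\Ind<0$, then {\rm(H1)}, {\rm(H2)} and {\rm(D1)--(D3)} hold. Moreover, all eigenvalues of $L_\xi$, $|\xi|\le\pi$, satisfy
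\begin{equation}\label{rate}
\Re\lambda\le-\theta\,\frac{\delta\,\xi^2}{\delta^2+\xi^2}.
\end{equation}
\item[(ii)] If $\Ind>0$, then some $L_\xi$ has an eigenvalue with $\Re\lambda\ge\theta\delta$.
\end{itemize}
\end{theorem}

This is the main theorem of \cite{JNRZ}, with local uniformity in the period, without nondegeneracy assumptions, and with the uniform rate \eqref{rate} added.

\subsection{Discussion and open problems}

Apart from standard spectral theory \cite{K}, the proof of Theorem \ref{main} quotes one result: the KdV spectrum is imaginary \cite{BD}. No lemma of \cite{JNRZ} is used. Sections \ref{s:away} and \ref{s:origin} replace the analysis of that paper, and Appendix \ref{s:kdv} proves the facts about KdV that it takes as input.

Several of the ingredients are classical. The exact identity is the solvability condition of \cite{BN} written at positive $\delta$. It is of the kind used to follow eigenvalues of Hamiltonian systems under dissipation \cite{M}. Removing a singular perturbation by a constant-coefficient preconditioner is a known device; see for instance \cite{AG}. Splitting a polynomial into even and odd parts is the Hermite--Biehler method \cite[Ch.~XV]{G}. The sign argument is that of Whitham's wave hierarchies \cite[Ch.~10]{W}, and \eqref{rate} is the usual rate for relaxation systems \cite{SK}. The discovery that relaxation governs the small eigenvalues belongs to \cite{NR,JNRZ}. What we add is that this structure holds exactly, so that no remainder has to be compared with the small real parts.

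Like \cite{JNRZ}, we do not treat the case $\Ind=0$, and we do not prove the numerical values of the stability boundaries. Proposition \ref{p:cubic} reduces the sign of $\Ind$ to the sign of a cubic on two intervals. It would be interesting to deduce from this, without a computer, that the stable periods form a single interval.

\medskip
{\bf Plan of the paper.} Section \ref{s:waves} describes the waves and the limiting spectrum. Section \ref{s:away} treats eigenvalues away from the origin and proves part (ii) of the theorem. Section \ref{s:origin} treats the small eigenvalues and proves part (i). Appendix \ref{s:kdv} contains the KdV computations.

\section{Periodic waves in the KdV limit}\label{s:waves}

Up to translation, the cnoidal waves of speed zero are
\[
U_0(x)=4\kappa^2\big(1-2k^2+3k^2\cn^2(\kappa x,k)\big),\qquad X_0=2K(k)/\kappa,\qquad \kappa>0,\quad 0<k<1 .
\]
For each $k$, exactly one $\kappa$ satisfies the selection condition $\|U_0''\|=\|U_0'\|$. By \cite{EMR}, the selected wave is the limit as $\delta\to0$ of a smooth family of periodic solutions of \eqref{profile}. These are the waves studied in \cite{BN,JNRZ}, and Theorem \ref{main} applies to them. The proof uses only their convergence to $U_0$.

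We need the following facts about the limiting operators.

\begin{proposition}\label{p:kdv}
For every cnoidal wave:
\begin{itemize}
\item[(a)] The eigenvalues of $\cL_\xi$, $|\xi|\le\pi$, are imaginary, and $0$ is an eigenvalue only if $\xi=0$.
\item[(b)] Every nonzero eigenvalue is simple, and $\la w,v\ra\ne0$ in \eqref{index}.
\item[(c)] The eigenvalue $0$ of $\cL_0$ has algebraic multiplicity three. It splits into eigenvalues $i\alpha_j^0\xi+o(\xi)$ of $\cL_\xi$, with $\alpha_1^0,\alpha_2^0,\alpha_3^0$ real and distinct.
\end{itemize}
\end{proposition}

The first assertion in (a) is the theorem of \cite{BD}. The others are proved in Appendix \ref{s:kdv}.

From now on we write $\p=(\delta,X,U)$ and $\p_0=(0,X_0,U_0)$. The operators \eqref{bloch} make sense for all $\delta\ge0$, $X>0$ and real $U\in C^2(\T)$, whether or not $U$ is a wave. The profile equation will be used only in Section \ref{s:origin}. Sobolev spaces are taken on $\T$, and constants $C$ are uniform for $\p$ near $\p_0$.

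\section{Stability away from the origin}\label{s:away}

\subsection{Boundedness of critical eigenvalues}

\begin{lemma}\label{l:bound}
For $\p$ near $\p_0$ with $\delta>0$, and $|\xi|\le\pi$, every eigenvalue of $L_\xi$ with $\Re\lambda\ge-\delta$ satisfies $|\lambda|\le C$.
\end{lemma}

\begin{proof}
Let $\lambda v=D\cH v-\delta(D^2+D^4)v$ with $\|v\|=1$. Take the real part of the inner product with $\cH v$. The first term on the right drops out, because $D$ is skew-adjoint. Integration by parts and interpolation then give
\[
\Re\lambda\,\la\cH v,v\ra=-\delta\,\Re\la D^2v+D^4v,\,-D^2v-Uv\ra\le-\delta\big(\tfrac12\|D^3v\|^2-C\big).
\]
If $\la\cH v,v\ra\le0$, then $\|Dv\|^2\le\|U\|_\infty$. Otherwise the left side is at least $-\delta\la\cH v,v\ra$, so that $\frac12\|D^3v\|^2\le\|Dv\|^2+C$. In both cases $\|v\|_{H^1}\le C$.

Hence there is a uniform $N$ such that the truncation $v_N$ of $v$ to the Fourier modes $|n|\le N$ satisfies $\la v,v_N\ra\ge\frac12$. Therefore $\frac12|\lambda|\le|\la L_\xi v,v_N\ra|=|\la v,L_\xi^*v_N\ra|\le C$.
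\end{proof}

\subsection{Regularity of the resolvent as $\delta\to0$}

The singular term is removed by the factorization
\begin{equation}\label{factor}
\lambda-L_\xi=(1+\delta D)\,T,\qquad T=D^3+J\big(\lambda+DU+\delta D^2\big),\qquad J=(1+\delta D)^{-1},
\end{equation}
where $DU$ is the operator $v\mapsto D(Uv)$. For small $\delta\geq0$ and bounded $\xi\in\C$, the Fourier multiplier $J$ has norm at most $2$ on $L^2$.

\begin{lemma}\label{l:res}
Let $\xi_*$ be real and let $\Gamma$ be a circle in the resolvent set of $\cL_{\xi_*}$. For $\p$ near $\p_0$ and $\xi\in\C$ near $\xi_*$, the circle $\Gamma$ lies in the resolvent set of $L_\xi$. As an element of $\cB(H^1,H^3)$, the resolvent $(\lambda-L_\xi)^{-1}$ is analytic in $\xi$ and Lipschitz in $\p$, uniformly in $\xi$ and $\lambda\in\Gamma$.
\end{lemma}

\begin{proof}
For two values of the parameters, $J-\tilde J=J\tilde J(\tilde\delta\tilde D-\delta D)$. So $J$ is Lipschitz in $\p$ with values in $\cB(H^1,L^2)$. The parenthesis in $T$ is Lipschitz with values in $\cB(H^3,H^1)$. Thus $T$ is Lipschitz with values in $\cB(H^3,L^2)$. All these operators are analytic in $\xi$.

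At $(\p_0,\xi_*)$ we have $T=\lambda-\cL_{\xi_*}$, so $T$ is invertible nearby, and $(\lambda-L_\xi)^{-1}=T^{-1}J$. For $\delta>0$ this operator does map $L^2$ into the domain $H^4$, since $J$ maps $L^2$ into $H^1$.
\end{proof}

In particular, the spectral projection $\Pi=\frac1{2\pi i}\oint_\Gamma(\lambda-L_\xi)^{-1}d\lambda$ is norm continuous on $H^1$. The number of eigenvalues inside $\Gamma$, counted with multiplicity, is therefore constant.

\subsection{An exact formula for the growth rate}

\begin{lemma}\label{l:exact}
Let $\p_n\to\p_0$ with $\delta_n>0$, let $\xi_n\to\xi$ in $[-\pi,\pi]$, and let $\lambda_n\to\lambda_0$ be eigenvalues of the corresponding Bloch operators. Then $\lambda_0\in\sigma(\cL_\xi)$. If $\lambda_0\ne0$, then $\Re\lambda_n/\delta_n\to\Lambda(\xi,\lambda_0)$.
\end{lemma}

\begin{proof}
Take eigenfunctions with $\|v_n\|=1$. By \eqref{factor}, $\|D^3v_n\|\le C\|v_n\|_{H^2}$, so the $v_n$ are bounded in $H^3$. Along a subsequence they converge, weakly in $H^3$ and strongly in $H^2$, to a normalized solution of $\cL_\xi v=\lambda_0v$.

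Suppose $\lambda_0\neq0$ and put $w_n=Bv_n/\lambda_n$. Then $Dw_n=v_n$, and $w_n\to w=\cH v/\lambda_0$ in $L^2$. By the definition of $B$,
\[
\lambda_n\la w_n,v_n\ra=\la\cH v_n,v_n\ra-\delta_n\la Dv_n+D^3v_n,v_n\ra .
\]
The first bracket on the right is real. The other two brackets are imaginary, since $D$ is skew-adjoint and $v_n=Dw_n$. Taking imaginary parts, we obtain
\begin{equation}\label{exact}
\Re\lambda_n\,\la w_n,v_n\ra=-\delta_n\la Dv_n+D^3v_n,v_n\ra .
\end{equation}
Divide by $\delta_n$ and pass to the limit. By Proposition \ref{p:kdv}(b), $\la w,v\ra\ne0$ and the limit $\Lambda(\xi,\lambda_0)$ does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $(\xi,\lambda_0)$ with $\Lambda(\xi,\lambda_0)>0$. By Lemma \ref{l:res}, $L_\xi$ has an eigenvalue $\lambda$ that tends to $\lambda_0$ as $\p\to\p_0$. By Lemma \ref{l:exact}, $\Re\lambda/\delta\to\Lambda(\xi,\lambda_0)$.
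\end{proof}

\begin{corollary}\label{c:away}
Suppose $\Ind<0$. Let $\eta,\rho>0$ and $\theta_0=\min(1,|\Ind|/2)$. For $\p$ near $\p_0$ with $\delta>0$, an eigenvalue $\lambda$ of $L_\xi$, $|\xi|\le\pi$, satisfies $\Re\lambda\le-\theta_0\delta$ whenever $|\xi|\ge\eta$ or $|\lambda|\ge\rho$.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples $(\xi_n,\lambda_n)$ with $\p_n\to\p_0$. By Lemma \ref{l:bound}, a subsequence converges to some $(\xi,\lambda_0)\ne(0,0)$. By Lemma \ref{l:exact} and Proposition \ref{p:kdv}(a), $\lambda_0$ is a nonzero eigenvalue of $\cL_\xi$ and $\Lambda(\xi,\lambda_0)\ge-\theta_0>\Ind$. This contradicts the definition of $\Ind$.
\end{proof}

\section{The spectrum near the origin}\label{s:origin}

\subsection{The characteristic polynomial}

Fix $\rho>0$ such that $0$ is the only eigenvalue of $\cL_0$ in $|\lambda|\le\rho$.

\begin{lemma}\label{l:normal}
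There are $\eta,C>0$ with the following property. For every wave $\p$ near $\p_0$ with $\delta>0$, and $|\xi|\le\eta$, the eigenvalues of $L_\xi$ in $|\lambda|<\rho$ are, with multiplicity, the roots of
\begin{equation}\label{normal}
\chi=\prod_{j=1}^3(\lambda-i\alpha_j\xi)-\delta\sum_{j=1}^3A_j\prod_{k\ne j}(\lambda-i\alpha_k\xi).
\end{equation}
Here $\alpha_j$ and $A_j$ depend on $\p$ and are real, even, smooth functions of $\xi$. They and their $\xi$-derivatives are bounded by $C$, and $|\alpha_j-\alpha_k|\ge1/C$ for $j\ne k$.
\end{lemma}

\begin{proof}
Put $\nu=i\xi$ and let $\nu$ range over a small complex disc centered at $0$. Let $\Pi$ be the spectral projection of $L_\xi$ for the circle $|\lambda|=\rho$. By Lemma \ref{l:res} and Proposition \ref{p:kdv}(c), it has rank three for all $\p$ near $\p_0$, wave or not. The characteristic polynomial of $L_\xi$ on its range is
\begin{equation}\label{det}
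\chi(\lambda,\nu)=\frac{\det\big(\la(\lambda-L_\xi)\Pi e_j,e_i\ra\big)_{i,j}}{\det\big(\la\Pi e_j,e_i\ra\big)_{i,j}},
\end{equation}
for any $e_1,e_2,e_3\in H^1$ for which the denominator is nonzero.

Take first for $(e_j)$ a basis of the range of $\Pi$ at $\p=\p_0$, $\nu=0$. Since $L_\xi\Pi=\frac1{2\pi i}\oint\lambda(\lambda-L_\xi)^{-1}d\lambda$, Lemma \ref{l:res} shows that the coefficients of the monic cubic $\chi$ are analytic in $\nu$ and Lipschitz in $\p$. Write
\[
\chi=\sum_{k\le3,\ l\ge0} c_{kl}\lambda^k\nu^l=\chi_{\rm odd}+\chi_{\rm even},
\]
splitting the sum according to the parity of $k+l$. We make three observations.

\smallskip
\emph{1. The $c_{kl}$ are real.} Indeed, complex conjugation changes the operator with parameter $\nu$ into the one with parameter $\bar\nu$.

\smallskip
\emph{2. The coefficients of $\chi_{\rm even}$ are $O(\delta)$, uniformly on the disc.} Suppose $\delta=0$, with any $X$ and $U$. For real $\xi\ne0$, the operator $D$ is invertible and $D^{-1}L_\xi D=\cH D=-L_\xi^*$. So the three small eigenvalues are invariant under $\lambda\mapsto-\bar\lambda$. By the first observation, those of $L_{-\xi}$ are then the negatives of those of $L_\xi$. Thus $\chi(-\lambda,-\nu)=-\chi(\lambda,\nu)$ for imaginary $\nu$, hence for all $\nu$. This says that $\chi_{\rm even}=0$ at $\delta=0$, and Lipschitz dependence on $\delta$ gives the claim.

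\smallskip
\emph{3. For a wave, including $\p_0$, $\chi$ has no constant or linear term.} At $\nu=0$, equation \eqref{profile} and the definition of $L_0$ give
\begin{equation}\label{chain}
BU'=0,\qquad L_0U'=0,\qquad L_01=-U' .
\end{equation}
So we may use in \eqref{det}, for small $\nu$, a basis $e_1=U'$, $e_2=1$, $e_3$ of the range of $\Pi|_{\nu=0}$. The first column of the numerator is then $O(|\lambda|+|\nu|)$. So is the second row, because
\[
\la(\lambda-DB)\Pi e_j,1\ra=\lambda\la\Pi e_j,1\ra-X^{-1}\nu\la B\Pi e_j,1\ra .
\]
For $j=1$, both brackets on the right vanish at $\nu=0$. The entry common to this row and this column is therefore $O(|\lambda|^2+|\nu|^2)$, and so is the determinant.

\smallskip
For a wave with $\delta>0$, the terms of $\chi_{\rm odd}$ thus have degree at least three, and those of $\chi_{\rm even}$ have degree at least two. Setting $\lambda=z\nu$, we may write
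\[
\chi_{\rm odd}=\nu^3P(z,\nu),\qquad\chi_{\rm even}=-\delta\nu^2Q(z,\nu),
\]
where $P$ is a monic cubic in $z$ and $Q$ has degree at most two. Their coefficients are power series in $\nu^2$ with real coefficients, so they are \emph{real for imaginary $\nu$}. By the maximum principle, the coefficients of $Q$ are uniformly bounded on the disc, and those of $P$ converge uniformly, as $\p\to\p_0$, to those of the cubic $P_0$ defined in the same way for $\p_0$. By Proposition \ref{p:kdv}(c), $P_0(z,0)=\prod_j(z-\alpha_j^0)$.

Hence, for $\eta$ small, $|\nu|\le2\eta$ and $\p$ near $\p_0$, the cubic $P$ has exactly one root $\alpha_j$ in a small fixed disc centered at each $\alpha_j^0$. This root is analytic and even in $\nu$, and it is real when $P$ is real. Put $A_j=Q(\alpha_j,\nu)/\partial_zP(\alpha_j,\nu)$. Lagrange interpolation gives $Q=\sum_jA_j\prod_{k\ne j}(z-\alpha_k)$, which yields \eqref{normal}. The bounds on the derivatives follow from Cauchy's estimates.
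\end{proof}

\begin{lemma}\label{l:sign}
Suppose $\Ind<0$. After decreasing $\eta$, we have $A_j(\xi)\le\frac12\Ind$ for $|\xi|\le\eta$ and all waves near $\p_0$ with $\delta>0$.
\end{lemma}

\begin{proof}
Fix $\eta$ with $C\eta\le|\Ind|/4$. At $\xi=\eta$, the polynomial \eqref{normal} is an $O(\delta)$ perturbation of a cubic with uniformly separated roots. It therefore has roots $\lambda_j=i\alpha_j\eta+\delta A_j+O(\delta^2)$. As $\p\to\p_0$, every limit point of $\lambda_j$ is an eigenvalue of $\cL_\eta$, and is nonzero by Proposition \ref{p:kdv}(a). Lemma \ref{l:exact} gives
\[
\limsup A_j(\eta)=\limsup\Re\lambda_j/\delta\le\Ind .
\]
Since $A_j$ is even and $|\partial_\xi A_j|\le C$, we have $A_j(\xi)\le A_j(\eta)+|\Ind|/4$ for $|\xi|\le\eta$.
\end{proof}

\subsection{Verification of the stability conditions}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $\eta$ as in Lemma \ref{l:sign}. By Corollary \ref{c:away}, only the roots of \eqref{normal} with $|\xi|\le\eta$ remain to be considered.

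\smallskip
\emph{Conditions {\rm(D1)--(D3)}.} Let $\xi\ne0$ and let $\lambda$ be a root. Since $A_j\ne0$, the distances $d_j=|\lambda-i\alpha_j\xi|$ are positive, and $\chi=0$ reads
\begin{equation}\label{secular}
1=\delta\sum_j\frac{A_j}{\lambda-i\alpha_j\xi}.
\end{equation}
The real part of this equation is $1=\delta\,\Re\lambda\sum_jA_j/d_j^2$. As the $A_j$ are negative and bounded,
\[
\Re\lambda\le-\frac{d^2}{3C\delta},\qquad d=\min_jd_j .
\]
The other two distances are at least $|\xi|/(2C)$. Isolating the term with $d_j=d$ in \eqref{secular}, we get $\delta|\Ind|/(2d)\le1+4C^2\delta/|\xi|$. Hence $d^2$ is at least a fixed multiple of $\delta^2\xi^2/(\delta^2+\xi^2)$, which proves \eqref{rate}. At $\xi=0$,
\begin{equation}\label{zero}
\chi=\lambda^2\big(\lambda-\delta(A_1+A_2+A_3)\big),\qquad A_1+A_2+A_3<0 .
\end{equation}
Conditions (D1)--(D3) follow.

\smallskip
\emph{Condition {\rm(H2)}.} Fix the wave, put $\lambda=i\xi z$ and let $\xi\to0$. Then $\chi/(\delta\xi^2)$ converges locally uniformly to
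\[
\sum_jA_j(0)\prod_{k\ne j}\big(z-\alpha_k(0)\big).
\]
All $A_j(0)$ have the same sign, so this quadratic changes sign between consecutive $\alpha_j(0)$. It has two real roots $\beta_1<\beta_2$, and Rouch\'e's theorem gives eigenvalues $i\beta_j\xi+o(\xi)$.

\smallskip
\emph{Condition {\rm(H1)}.} A vector $(\dot b,\dot q)$ in the kernel of $d_{(b,q)}\Phi:\R^4\to\R^3$ gives a periodic solution of $Bv=-\dot q$ with initial data $\dot b$. This maps the kernel injectively into $\ker L_0$. By (D3) and the Jordan chain \eqref{chain}, $\ker L_0$ has dimension one. So $d_{(b,q)}\Phi$ has rank three.
\end{proof}

\begin{remark}\rm
The interlacing of the $\beta_j$ with the $\alpha_j(0)$ and the inequality in \eqref{zero} correspond to the subcharacteristic conditions of \cite{NR,JNRZ}. Formula \eqref{zero} also explains why $\lambda_0=0$ is left out of \eqref{index}. At $\xi=0$ two eigenvalues are held at the origin by \eqref{chain}, and the third is automatically stable when $\Ind<0$.
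\end{remark}

\appendix

\section{The KdV spectrum and the index of \cite{BN}}\label{s:kdv}

We use the squared eigenfunctions of \cite{KSF,BD}, in a form that can be checked directly. The distinctness of the $\alpha_j^0$ is the strict hyperbolicity of the Whitham system, due to Levermore \cite{L}. Simplicity was verified by computer in \cite{B} for a range of periods, and \cite{R} studies this spectrum in detail. We claim no priority for Proposition \ref{p:kdv}, and include a proof to make Theorem \ref{main} unconditional.

In this appendix we write $U,X$ for $U_0,X_0$, and $\la f\ra$ for the mean over a period. Bloch eigenfunctions are viewed as functions on $\R$ with $v(x+X)=e^{i\xi}v(x)$. Integrating \eqref{profile} twice gives
\[
2U''=r^2-U^2,\qquad (U')^2=F(U),\qquad F(u)=F(0)+r^2u-\tfrac13u^3,
\]
where $r=\la U^2\ra^{1/2}$. The roots of $F$ satisfy $u_1<-r<u_2<r<u_3$, and $U$ oscillates once per period between $u_2$ and $u_3$. Put $m=\la U\ra\in(u_2,u_3)$. With $g=U-\mu$, Taylor's formula gives
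\begin{equation}\label{taylor}
F(\mu)=(U')^2-2gU''-g^2U+\tfrac13g^3,\qquad F'(\mu)=2U''+2gU-g^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:kdv}]
By \cite{BD} and complex conjugation, it suffices to consider $\lambda=i\omega$ with $\omega\ge0$.

\smallskip
\emph{Solutions.} For $\omega>0$, the map $w\mapsto v=w'$ is a bijection from the solutions of
\begin{equation}\label{weq}
w'''+Uw'+i\omega w=0
\end{equation}
to those of the spectral ODE, and it preserves Floquet multipliers. For $\mu\in\C\setminus[u_2,u_3]$, let
\[
w_\mu=g\,e^{i\phi},\qquad \phi(x)=-3\omega\int_0^x\frac{dx}{g},\qquad\text{so that}\qquad w_\mu'=(U'-3i\omega)e^{i\phi}.
\]
Differentiating twice more and using \eqref{taylor}, we find that the left side of \eqref{weq} equals $3i\omega g^{-2}(F(\mu)+9\omega^2)e^{i\phi}$. So each root $\mu$ of $F(\mu)=-9\omega^2$ gives a solution, with multiplier $e^{i\vartheta}$, where
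\[
\vartheta=3\omega\int_0^X\frac{dx}{\mu-U}.
\]
There is always one root $\mu_3>u_3$. Let $3\omega_*=\sqrt{-F(-r)}$. For $0<\omega\le\omega_*$ the other two roots satisfy $u_1<\mu_1\le-r\le\mu_2<u_2$, and $\mu_j\to u_j$ as $\omega\to0$. For $\omega>\omega_*$ the other two are nonreal and conjugate. Then $\Im\vartheta\neq0$ for both, with opposite signs, so the only bounded solutions are the multiples of $w_{\mu_3}$.

\smallskip
\emph{Exponents.} On $I=(u_1,u_2)\cup(u_3,\infty)$, view $\omega=\frac13\sqrt{-F(\mu)}$ and $\vartheta$ as functions of $\mu$. By \eqref{taylor},
\[
\frac{F'(\mu)}{2g}+\frac{F(\mu)}{g^2}=-\Big(\frac{U'}{g}\Big)'-\frac g6 .
\]
The integral of the left side over a period is $3\omega\,d\vartheta/d\mu$. Hence
\begin{equation}\label{slope}
\frac{d\vartheta}{d\mu}=\frac{X(\mu-m)}{18\,\omega},\qquad
\frac{d\vartheta}{d\omega}=Xs(\mu)\quad(\mu\ne-r),\qquad s(\mu)=\frac{\mu-m}{\mu^2-r^2}.
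\end{equation}
As $\mu\to u_1,u_2,u_3$ within $I$, we have $\vartheta\to0,-2\pi,2\pi$ respectively. The first limit is clear. For $j=2,3$, use $9\omega^2\sim|F'(u_j)(\mu-u_j)|$, the behavior $U-u_j\sim\frac14F'(u_j)(x-x_j)^2$ at the extremum $x_j$, and $\int_\R(a+bx^2)^{-1}dx=\pi/\sqrt{ab}$.

Write $\vartheta_j=\vartheta(\mu_j)$. By \eqref{slope}, for $0<\omega\le\omega_*$ we have $-2\pi<\vartheta_2\le\vartheta_1<0$ and $\vartheta_3>2\pi$, with equality only at $\omega_*$. Moreover, for $0\le\omega<\omega_*$,
\begin{equation}\label{order}
s(\mu_2)-s(\mu_3)=\frac{(\mu_3-\mu_2)\,\big\la(U-\mu_2)(U-\mu_3)\big\ra}{(\mu_2^2-r^2)(\mu_3^2-r^2)}>0,
\end{equation}
because $\mu_2\le U\le\mu_3$ and $\mu_2^2<r^2<\mu_3^2$. So $\vartheta_3-\vartheta_2$ decreases from its initial value $4\pi$, and
\[
0\le\vartheta_1-\vartheta_2<2\pi<\vartheta_3-\vartheta_1\le\vartheta_3-\vartheta_2<4\pi\qquad(0<\omega\le\omega_*).
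\]

\smallskip
\emph{Proof of {\rm(b)}.} For $0<\omega<\omega_*$, these inequalities show that the three multipliers are distinct. At $\omega_*$, the solutions $w_{-r}$ and $w_{\mu_3}$ have distinct multipliers. A third solution is $\partial_\mu w_\mu|_{\mu=-r}$, since $d\omega/d\mu=0$ there, and it is unbounded, since $d\vartheta/d\mu\ne0$. Thus for every $\omega>0$, each eigenspace is spanned by a single $v=w_\mu'$ with $\mu\in I$. For this eigenfunction,
\begin{equation}\label{krein}
\la w,v\ra=\big\la g\,(U'+3i\omega)\big\ra=3i\omega(m-\mu)\ne0 .
\end{equation}
Since $w$ lies in the kernel of $(\cL_\xi-i\omega)^*=-\cH D+i\omega$, the function $v$ is not in the range of $\cL_\xi-i\omega$. So the eigenvalue is algebraically simple.

\smallskip
\emph{Proof of {\rm(a)} and {\rm(c)}.} As $\omega\to0$, all three multipliers tend to $1$. By continuity of the monodromy matrix, $0$ is an eigenvalue only for $\xi=0$.

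The exponents $\vartheta_1$, $\vartheta_2+2\pi$ and $\vartheta_3-2\pi$ extend by conjugation to odd $C^1$ functions of $\omega$ near $0$. Their slopes at $0$ are $Xs(u_j)$, and $s(u_1)<0<s(u_3)<s(u_2)$ by \eqref{slope} and \eqref{order}. Inverting these functions, we see that for small $\xi\ne0$ there are exactly three eigenvalues in a fixed neighborhood of $0$. They are simple and equal to $i\alpha_j^0\xi+o(\xi)$, with $\alpha_j^0=1/(Xs(u_j))$. By continuity of the spectral projection, the multiplicity at $\xi=0$ is three.
\end{proof}

The same formulas evaluate the integrals that were computed numerically in \cite{BN,B}. This is not needed for Theorem \ref{main}.

\begin{proposition}\label{p:cubic}
Let $N(\mu)=F(\mu)+(1-m)(\mu^2-2r^2)+(m-r^2)\mu$. Then
\[
\Ind=\max_{\mu\in[u_1,u_2]\cup[u_3,\infty)}\frac{N(\mu)}{3(\mu-m)} .
\]
In particular, $\Ind<0$ if and only if $N>0$ on $[u_1,u_2]$ and $N<0$ on $[u_3,\infty)$.
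\end{proposition}

\begin{proof}
Let $w=w_\mu$ with $\mu\in I$. Then $|w'|^2=(U')^2+9\omega^2=F(U)-F(\mu)$, and
\[
h:=\Im(w''\bar w')=3\omega\Big(U''-\frac{F(U)-F(\mu)}{U-\mu}\Big)=\omega\big(U''+\mu U+\mu^2-2r^2\big).
\]
By \eqref{weq} and integration by parts,
\[
\la\Im(w'''\bar w'')\ra=\la Uh\ra+\omega\la|w'|^2\ra=\omega\big(m\mu^2+r^2\mu-2r^2m-F(\mu)\big).
\]
Hence $\la Dv+D^3v,v\ra=i\la h\ra-i\la\Im(w'''\bar w'')\ra=i\omega N(\mu)$. With \eqref{krein}, this gives $\Lambda=N(\mu)/(3(\mu-m))$. Conjugate eigenfunctions give the same value. The quotient is continuous on the closure of $I$ and tends to $-\infty$ at infinity, so its supremum is attained there.
\end{proof}

As a numerical check only, one may evaluate $N$ on the selected waves of Section \ref{s:waves}. One finds $N(u_2)\approx0$ at $k=0.9424$, where $X\approx8.44$. At $k=0.999998385$, where $X\approx26.06$, one finds that $N$ has approximately a double zero at $\mu\approx3.46$. Both agree with the boundaries certified in \cite{B}.

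\end{document}
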